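\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Adiabatic limits of hermitian Yang--Mills connections}
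\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hermitian Yang--Mills connections on the total space of a fibration of projective manifolds as the fibres collapse. The base and the fibres have any dimension, and the singular fibres are arbitrary. For bundles that are polystable on the general fibre, we prove that the connections subconverge smoothly on a Zariski open set. The limit is a fibrewise hermitian Yang--Mills connection, coupled to a solution of a twisted Hermite--Einstein equation on the base. If the bundle is stable on the general fibre, the whole family converges to an explicit limit.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{Don,UY}, a polystable vector bundle on a compact K\"ahler manifold carries a canonical connection, its hermitian Yang--Mills (HYM) connection. If the manifold is fibred and the fibres are made small, this connection is expected to decouple into HYM connections along the fibres and a solution of an equation on the base. This expectation underlies the work of Dostoglou--Salamon on the Atiyah--Floer conjecture \cite{DS}, and Fukaya's approach to mirror symmetry for bundles (see \cite{DJZ}).

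Sektnan and Tipler \cite{ST} established this picture on holomorphic submersions for bundles pulled back from the base, under hypotheses on a Jordan--H\"older filtration. We prove it for all bundles that are polystable on the general fibre, and we allow any singular fibres.

To be precise, let $\pi:(X,H)\to(B,L)$ be a surjective morphism with connected fibres between connected projective manifolds, where $H$ and $L$ are ample. Write $\dim B=n\geq1$ and $\dim X=N=n+m$, with $m\geq 1$. We do not assume that $\pi$ is smooth, or even flat. Fix K\"ahler forms $\om_X\in c_1(H)$ and $\om_B\in c_1(L)$, and put
$$\om_\ep=\pi^*\om_B+\ep\,\om_X .$$
For $\ep=1/k$ this is proportional to the adiabatic metric $\om_X+k\pi^*\om_B$. Let $E\to X$ be a holomorphic vector bundle of rank $r$, and let $E_b$ be its restriction to the fibre $X_b$. For $U\subset B$ we write $X_U=\pi^{-1}(U)$.

We begin with bundles that are stable on the fibres.

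\begin{theorem}\label{thm:stable}
Let $B^\circ$ be the set of regular values $b$ of $\pi$ for which $E_b$ is slope stable, and suppose that it is not empty. Then for all small $\ep>0$ the bundle $E$ has an Hermite--Einstein metric $h_\ep$ with respect to $\om_\ep$. After multiplication by suitable constants, the metrics $h_\ep$ converge in $C^\infty_{loc}(X_{B^\circ})$ as $\ep\to0$. The limit is Hermite--Einstein on every fibre, and its scale on each fibre is given by \eqref{eq:scale}.
\end{theorem}

When rank and fibre degree are coprime, this describes the adiabatic limit of every bundle.

\begin{corollary}\label{cor:coprime}
Suppose that $r$ is coprime to $c_1(E_b)\cdot H^{m-1}$. If $E$ has an Hermite--Einstein metric with respect to $\om_\ep$ for arbitrarily small $\ep$, then the conclusions of Theorem \ref{thm:stable} hold.
\end{corollary}

Our main result allows the fibrewise connections to be reducible. Suppose that $E_b$ is polystable for general $b$. Fix a non-empty Zariski open set $B^\circ$ of regular values over which $E_b$ is polystable and $h^0(X_b,\End E_b)$ is constant. Over a small ball in $B^\circ$ there is then a decomposition
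\begin{equation}\label{eq:decomp}
E=\bigoplus_a V_a\otimes\pi^*W_a ,
\end{equation}
where the $V_a$ are stable and pairwise non-isomorphic on each fibre. The indices $a$ label the sheets of the \emph{spectral cover} of $B^\circ$. Choose smooth metrics $\kappa_a$ on $V_a$ that are Hermite--Einstein on each fibre. Let $\tau_a(b)$ be the average over $X_b$ of $\tr(i\Lambda_\cH F_{\kappa_a})/\rk V_a$, where $\Lambda_\cH$ is the horizontal contraction with $\om_B$. Finally, expand the Einstein constant of $E$ with respect to $\om_\ep$ as
$$\lambda_\ep=\ep^{-1}\lambda_\cV+\lambda_B+O(\ep).$$

\begin{theorem}\label{thm:main}
Suppose that $E$ is polystable on the general fibre. Let $\ep_j\to0$, and let $A_j$ be the Chern connection of an Hermite--Einstein metric $h_j$ on $E$ with respect to $\om_{\ep_j}$. After passing to a subsequence, there is a closed algebraic subset $S\subset B$ of codimension at least two such that:
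\begin{enumerate}
\item[(i)] the $A_j$ converge in $C^\infty_{loc}$ on $X_{B^\circ\setminus S}$, modulo unitary gauge transformations;
\item[(ii)] locally over $B^\circ\setminus S$, the limit is the Chern connection of a metric $\bigoplus_a\kappa_a\otimes\pi^*g_a$, where $g_a$ is a metric on $W_a$ satisfying
\begin{equation}\label{eq:limit}
i\Lambda_{\om_B}F_{g_a}=(\lambda_B-\tau_a)\Id .
\end{equation}
\end{enumerate}
If every $W_a$ has rank one, then one can take $S=\emptyset$.
\end{theorem}

The convergence is measured in the fixed metric $\om_X$, so it controls horizontal as well as vertical derivatives. Nothing is assumed about $E$ or $\pi$ over $B\setminus B^\circ$.

\begin{remark}
On a product, \eqref{eq:limit} is Lam's family Hermite--Einstein equation without deformation term \cite{Lam}. Lam constructs adiabatic Hermite--Einstein metrics from solutions of his equation. He conjectures that, conversely, adiabatic limits solve it on an open set. Theorem \ref{thm:main} proves this for a fixed, generically polystable bundle on any fibration. We do not treat bundles that are semistable but not polystable on the general fibre, where the deformation term should appear. Nor do we prove that the limit in Theorem \ref{thm:main} is independent of the subsequence.
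\end{remark}

Earlier convergence theorems concern special geometries. These include mapping tori \cite{DS}, products of curves or of Calabi--Yau surfaces \cite{Chen1,Chen2}, products of elliptic curves \cite{FZ}, and elliptic $K3$ surfaces \cite{DJ,DJZ}. The last two papers use Ricci-flat metrics, which we do not consider. For K\"ahler metrics that do not collapse, see \cite{Kle}.

The constructions in \cite{ST,Lam} perturb a global approximate solution, as in \cite{Fine}. No such solution is available near a singular fibre, or near a fibre where $E$ is unstable. Uhlenbeck compactness does not apply directly either, since the normalised Yang--Mills energy is in general unbounded. Instead we estimate the given metrics in three steps: along the stable factors $V_a$, on the determinants of the summands of \eqref{eq:decomp}, and on the multiplicity spaces $W_a$.

The last two steps are global. The second uses duality and an $L^2$ bound for a complex Hessian. The third counts sections of $\pi_*\End E\otimes L^p$. It borrows the Bergman kernel bound from the local Morse inequalities \cite{Ber}, and the use of Quot schemes from \cite{GSTW}. The Green function estimate of Guo--Phong--Song--Sturm \cite{GPSS} is used throughout.

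\subsection*{Outline:} Section \ref{sec:setup} collects the basic inequalities. Section \ref{sec:estimates} contains the estimates along the stable factors and on determinants. In Section \ref{sec:stable} we pass from uniform bounds to smooth convergence and prove Theorem \ref{thm:stable}. Section \ref{sec:poly} treats the multiplicity spaces and proves Theorem \ref{thm:main}. Section \ref{sec:appl} gives applications.

\section{The hermitian Yang--Mills equation, and collapsing fibrations}\label{sec:setup}

We write $\om^{[k]}=\om^k/k!$ and $\Delta=\Lambda\ddb$, and we often omit pullbacks. Constants $c,C>0$ are independent of $\ep$ and $j$.

\subsection{Bochner formulae}
A holomorphic section $s$ of an hermitian bundle with curvature $F$ satisfies
\begin{equation}\label{eq:bochner}
\Delta|s|^2=|\nabla s|^2-\langle i\Lambda F s,s\rangle,\qquad
\Delta\log|s|^2=\frac{|(\nabla s)^\perp|^2-\langle i\Lambda Fs,s\rangle}{|s|^2},
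\end{equation}
where $\perp$ denotes the component orthogonal to $s$. Let $\kappa$ and $h=\kappa f$ be two metrics on $E$, and put $M=|i\Lambda F_h-\lambda|_h+|i\Lambda F_\kappa-\lambda|_\kappa$ for some constant $\lambda$. Taking for $s$ the identity $(E,\kappa)\to(E,h)$ gives
\begin{equation}\label{eq:trace}
\Delta\tr f\geq|f^{-1/2}\partial f|^2-M\tr f,\qquad
\Delta\log\tr f\geq\Big|\partial\Big(\frac f{\tr f}\Big)\Big|^2-M .
\end{equation}
The norms and the operator $\partial$ are those of $\kappa$.

\subsection{The collapsing metrics}
Over the regular values of $\pi$, split $TX=\cV\oplus\cH$ orthogonally for $\om_X$, with $\cV=\ker d\pi$. Contraction with $\om_\ep$ is then
\begin{equation}\label{eq:contraction}
\Lambda_\ep=\ep^{-1}\Lambda_\cV+\Lambda_{\cH,\ep},
\end{equation}
where $\Lambda_{\cH,\ep}$ is smooth in $\ep\geq0$ and $\Lambda_{\cH,0}=\Lambda_\cH$. We write $\Delta_\ep$, $\Delta_\cV$ and $\Delta_B$ for the Laplacians of $\om_\ep$, of the fibres and of the base. On all of $X$ we have $\Lambda_\ep\om_B\leq n$ and $\Lambda_\ep\om_X\leq N/\ep$.

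Put $\mu=\om_B^{[n]}\wedge\om_X^{[m]}$. Then $\mu\leq\ep^{-m}\om_\ep^{[N]}=\mu+O(\ep)$. Let $\nu_\ep$ be the probability measure proportional to $\om_\ep^{[N]}$. Note that $\lambda_\cV$ is the Einstein constant of $E_b$.

\begin{lemma}\label{lem:energy}
If $h$ is Hermite--Einstein for $\om_\ep$, then $\int_X|i\Lambda_\cV F_h-\lambda_\cV|^2\,\mu\leq C\ep$.
\end{lemma}

\begin{proof}
Let $Q$ be the cohomology class of $\tr F_h\wedge F_h$. Put $q=Q\cdot\om_B^{[n]}\om_X^{[m-2]}$, with $q=0$ if $m=1$. The Chern--Weil identity on $X$ gives
$$\int_X|F_h|_\ep^2\,\om_\ep^{[N]}=r\lambda_\ep^2\int_X\om_\ep^{[N]}+Q\cdot\om_\ep^{[N-2]}
=\ep^{m-2}\Big(r\lambda_\cV^2\int_X\mu+q+O(\ep)\Big).$$
Now keep only the vertical part of $F_h$ and use the same identity on the fibres. This shows that the left side is at least $\ep^{m-2}(\int|\Lambda_\cV F_h|^2\mu+q)$. Since $\tr i\Lambda_\cV F_h$ has average $r\lambda_\cV$, the lemma follows.
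\end{proof}

We use the following special case of \cite[Theorem 1.1]{GPSS}.

\begin{theorem}\label{thm:green}
Let $(Y,\om_0)$ be a connected compact K\"ahler manifold of dimension $N$. Let $\gamma\geq0$ be a continuous function vanishing only on a proper analytic subset. Consider the K\"ahler forms $\om\leq C_0\om_0$ with
$$\gamma\,\om_0^N\leq\frac{\om^N}{\int_Y\om^N}\leq C_0\,\om_0^N .$$
Their Green functions satisfy $\Vol(Y,\om)\,G_\om\geq-C$, with $C$ independent of $\om$. In particular, if $\Delta_\om v\geq-a$ for a constant $a$, then $\sup v$ exceeds the average of $v$ by at most $Ca$.
\end{theorem}

The theorem applies to the $\om_\ep$, with $\gamma$ a multiple of the density of $\mu$. We also need a local version.

\begin{lemma}\label{lem:mean}
Let $B(b,t)$ be a ball in a fixed compact set of regular values, and let $\ep\leq t^2$. If $v\geq0$ and $\Delta_\ep v\geq-a$ on $X_{B(b,t)}$, then
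$$\sup_{X_{B(b,t/2)}}v\leq C\Big(t^{-2n}\int_{X_{B(b,t)}}v\,\mu+at^2\Big).$$
\end{lemma}

\begin{proof}
Rescale so that $t=1$, which replaces $\ep$ by $\ep/t^2\leq1$. The normalised volume form is uniformly equivalent to that of a fixed product metric, and the Dirichlet form dominates that of the product metric. So a uniform Sobolev inequality holds. Cut-off functions pulled back from the base have bounded gradient, and Moser iteration applies.
\end{proof}

\subsection{Fibrewise endomorphisms}\label{sec:algebras}
By \emph{matrix units} of a semisimple algebra we mean the elementary matrices under some isomorphism with a product of matrix algebras. They extend to all nearby algebra structures on the same vector space, holomorphically in the structure constants. Indeed, the diagonal units extend as the Riesz projectors $p_\alpha$ of an element with distinct eigenvalues. The spaces $p_\alpha Ap_\beta$ keep their dimension, which is $0$ or $1$. The other units are then obtained by projecting to these spaces and rescaling.

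Let $\cA=\pi_*\End E$, a torsion-free sheaf of algebras. By Grauert's theorem it is locally free on $B^\circ$, with semisimple fibres $\cA_b=H^0(X_b,\End E_b)$. Local holomorphic matrix units give \eqref{eq:decomp}, with $\cA=\bigoplus\End W_a$. The metrics $\kappa_a$ exist by \cite{Don,UY} and the implicit function theorem. From now on, a \emph{small ball} is a ball $U\Subset B^\circ$ such that these data are defined near $\overline U$. We write $X^\circ=X_{B^\circ}$.

The Hermite--Einstein metrics on $E_b$ are exactly the metrics $\bigoplus\kappa_a\otimes g_a$, with $g_a$ an inner product on $W_{a,b}$. They differ from one another by automorphisms. For each of them, $\cA_b$ is the space of parallel endomorphisms.

\section{A priori estimates in adiabatic classes}\label{sec:estimates}

In this section $E$ is polystable on the general fibre, and $h$ is Hermite--Einstein for $\om_\ep$, with $\ep$ small.

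\subsection{The stable factors}

\begin{proposition}\label{prop:fibre}
Let $U$ be a small ball. At each $x\in X_U$ there are inner products $g_a(x)$ on $W_{a,\pi(x)}$ such that
$$C^{-1}h\leq\bigoplus_a\kappa_a\otimes g_a(x)\leq Ch .$$
\end{proposition}

\begin{proof}
Let $\cC\subset\End E$ be the coherent subsheaf of endomorphisms commuting with $\pi^*\cA$. Over $X^\circ$ it is the subbundle $\bigoplus\End V_a$. All Hermite--Einstein metrics on $E_b$ induce the same metric on $\cC$, which is smooth and satisfies $\Lambda_\cV F_\cC=0$. Give $\cC$ this metric and give $\End E$ the metric induced by $h$. Put $y=\log|\iota|^2$, where $\iota:\cC\to\End E$ is the inclusion.

It suffices to bound $y$ from above. Indeed, the unitary group of $\cC_x$ then acts on $(E_x,h)$ by uniformly bounded operators, and averaging $h$ over this group gives the required metric. By \eqref{eq:bochner} and \eqref{eq:contraction}, we have $\Delta_\ep y\geq-C$ on compact subsets of $X^\circ$. Fix a slightly larger ball $U'$.

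We first bound $y$ at most points. Fix $b\in U'$. Among the Hermite--Einstein metrics $\kappa$ on $E_b$ with a given determinant, the function $\int_{X_b}\log\tr(\kappa^{-1}h)$ is proper and bounded below. Choose a minimiser, and put $f=\kappa^{-1}h$ and $\tilde f=f/\tr f$. The first variation shows that $\tilde f$ is $L^2$-orthogonal to the trace-free parallel endomorphisms. So $\tilde f-r^{-1}\Id$ is orthogonal to all of $\cA_b$.

The spectral gap on $\End E_b$ does not depend on the choice of $\kappa$. It is uniform in $b\in U'$, because $\dim\cA_b$ is constant. Integrating \eqref{eq:trace} over $X_b$ therefore gives
$$\int_{X_b}|\tilde f-r^{-1}\Id|^2\leq C\int_{X_b}|\partial\tilde f|^2\leq C\int_{X_b}|i\Lambda_\cV F_h-\lambda_\cV| .$$
Where $|\tilde f-r^{-1}\Id|\leq1/(2r)$, we have $y\leq C_1$ for a fixed $C_1$. Lemma \ref{lem:energy} now yields
\begin{equation}\label{eq:most}
\mu\big(\{y>C_1\}\cap X_{U'}\big)\leq C\sqrt\ep .
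\end{equation}

Next we prove a crude bound. Choose $p$ and global sections $s_i$ that generate $\cC\otimes H^p$. Put $\tilde y=\log(1+\sum|s_i|_h^2)$. Then $\Delta_\ep\tilde y\geq-C/\ep$ on $X$, so Theorem \ref{thm:green} gives $\int(\sup\tilde y-\tilde y)\nu_\ep\leq C/\ep$. Also $|\tilde y-y|\leq C$ on $X_{U'}$. By \eqref{eq:most}, $\tilde y$ is bounded on a set of definite measure. Hence $y\leq C/\ep$ on $X_{U'}$.

Apply Lemma \ref{lem:mean} to $v=\max(y-C_1,0)$. By \eqref{eq:most}, for balls $U_1\Subset U_2\subset U'$ we obtain
$$\sup_{X_{U_1}}v\leq C\sqrt\ep\,\sup_{X_{U_2}}v+C.$$
Two applications turn the crude bound into a uniform one.
\end{proof}

\subsection{Poincar\'e constants of the fibres}
For $b\in B^\circ$, let $P(b)$ be the least constant such that $\|g\|^2_{L^2(X_b)}\leq P(b)\|dg\|^2_{L^2(X_b)}$ for all Lipschitz functions $g$ that vanish on at least half of $X_b$. The next lemma is all that we need to know about the singular fibres. Sharper results over a curve are due to Dai--Yoshikawa \cite{DY} and Cao \cite{Cao}.

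\begin{lemma}\label{lem:poincare}
The function $P$ lies in $L^2(B)$.
\end{lemma}

\begin{proof}
We begin with a connected smooth curve $\Gamma$ and a cover $p:\Gamma\to\PP^1$, both of bounded genus and degree. Let $R$ be the branch set, and suppose that its points are $\delta$-separated, with $\delta\leq1$. We claim that, for the measure $p^*\om_{FS}$,
\begin{equation}\label{eq:curve}
\iint_{\Gamma\times\Gamma}|g(x)-g(x')|\leq C\log(2/\delta)\,\|dg\|_{L^2(\Gamma)} .
\end{equation}

Put $t(z)=\min(1,\dist(z,R))$. Let $g_x$ be the mean of $g$ over the lift through $x$ of the disc with centre $p(x)$ and radius $t(p(x))/2$. The Poincar\'e inequality on discs gives $\int|g(x)-g_x|\leq C\|dg\|_{L^2}$. By conformal invariance of $\|dg\|_{L^2}$, it also gives $|g_x-g_{x'}|\leq C(1+\ell)\|dg\|_{L^2}$. Here $\ell$ is the length, in the metric $|dz|/t$, of the projection of any path from $x$ to $x'$.

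Choose a generic base point $z_0$ with $t(z_0)\geq c$. Use geodesic segments from $z_0$, diverted around the discs of radius $\delta/3$ about $R$. These give generators of $\pi_1(\PP^1\setminus R,z_0)$ of length at most $C\log(2/\delta)$. In the same way, any $z$ is joined to $z_0$ by a path of length at most $C\log(2/\delta)+C\log(2/t(z))$. The monodromy is transitive on a set of bounded size, and the integral of $\log(2/t)$ is bounded. This proves \eqref{eq:curve}.

Now embed $X$ in $\PP^M$ and use the Fubini--Study metric, which is equivalent to $\om_X$. Choose a linear projection $p:X_b\to\PP^m$ and a line $l\subset\PP^m$ at random, for the unitarily invariant measures. By Bertini's theorem, $\Gamma=p^{-1}(l)$ is almost surely smooth and connected. The separation $\delta(b,p,l)$ of the branch points of $\Gamma\to l$ is a semialgebraic function, positive almost everywhere. So $\{\delta<t\}$ has measure $O(t^c)$, and
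$$Q(b)=\int\log^2(2/\delta)\,dp\,dl$$
lies in $L^2(B)$.

We average \eqref{eq:curve} over $p$ and $l$. The average of the product measures on $l\times l$ has density a constant times $(\sin\dist)^{2-2m}$ on $\PP^m\times\PP^m$, and this is bounded below. The average over $p$ of $p^*\om_{FS}^m\otimes p^*\om_{FS}^m$ also has density bounded below on $X_b\times X_b$. Indeed, this density is a positive lower semicontinuous function of the pair of tangent $m$-planes, and such pairs range over a compact space. On the right side of \eqref{eq:curve} we use Cauchy--Schwarz and Crofton's formula. The result is
$$\iint_{X_b\times X_b}|g(x)-g(x')|\leq CQ(b)^{1/2}\|dg\|_{L^2(X_b)} .$$
If $g$ vanishes on half of $X_b$, the left side dominates $c\|g\|_{L^1}$.

Finally, the $X_b$ are minimal submanifolds of $X$. The Michael--Simon inequality \cite{MS} thus gives $\|g\|_{L^{2m/(2m-1)}}\leq C(\|dg\|_{L^1}+\|g\|_{L^1})$ uniformly in $b$. Applying it to $g^2$ and interpolating, we get $\|g\|_{L^2}\leq C(\|dg\|_{L^2}+\|g\|_{L^1})$. Hence $P\leq C(1+Q)$.
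\end{proof}

\subsection{Determinants}
The spectral cover is the spectrum of the centre of $\cA|_{B^\circ}$. It is finite and \'etale over $B^\circ$. Let $\Sigma$ be one of its components. On $Y^\circ=X^\circ\times_{B^\circ}\Sigma$, the tautological idempotent defines a subbundle $E_\Sigma\subset E$, which is locally a summand of \eqref{eq:decomp}.

Choose a smooth projective compactification $Y$ of $Y^\circ$, with a morphism to $X$, on which $E_\Sigma$ extends to a subbundle of the pullback of $E$. Fix a smooth metric $h_0$ on $E$. Let $\varphi$ be the logarithm of the ratio of the metrics induced by $h$ and $h_0$ on $\det E_\Sigma$.

\begin{proposition}\label{prop:det}
There is a constant $c_\ep$ such that $\int_Y|\varphi-c_\ep|\,\nu_\ep\leq C$.
\end{proposition}

\begin{proof}
Let $s=\rk E_\Sigma$, and let $\theta$ be $i$ times the curvature of $(\det E_\Sigma,h_0)$. The function $\Lambda_\cV\theta-s\lambda_\cV$ has mean zero on each fibre of $Y^\circ\to\Sigma$. Let $w$ be the solution of $\Delta_\cV w=\Lambda_\cV\theta-s\lambda_\cV$ with median zero on each fibre. We claim that $w\in L^2(\mu)$.

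The pullback of $H$ is big. By Kodaira's lemma there is a function $\zeta\leq0$ on $Y$, with logarithmic poles, such that $\om_X+\ddb\zeta$ dominates a K\"ahler form. For $C_1$ large, $v=\max(\pm w+C_1\zeta,0)$ therefore satisfies $\Delta_\cV v\geq-C$. It vanishes on half of each fibre. So on almost every fibre
$$\|v\|_{L^2}^2\leq P\|dv\|_{L^2}^2\leq CP\|v\|_{L^2}.$$
Thus $\|w\|_{L^2}\leq C(P+\|\zeta\|_{L^2})$ on these fibres, and the claim follows from Lemma \ref{lem:poincare}.

Now set
\begin{equation}\label{eq:Omega}
\Omega_\ep=\theta\wedge\om_\ep^{[N-1]}-s\lambda_\ep\,\om_\ep^{[N]}=\ep^{m-1}(\Delta_\cV w)\,\mu+O(\ep^m).
\end{equation}
Curvature decreases in subbundles, so
$$\ddb\varphi\wedge\om_\ep^{[N-1]}=\Omega_\ep+\xi_\ep,\qquad\xi_\ep\geq0 .$$
Integrating gives $\int_Y\xi_\ep=O(\ep^m)$.

Let $\chi\in C_c^\infty(Y^\circ)$ satisfy $|\chi|\leq1$ and $\int\chi\,\nu_\ep=0$. Fix a K\"ahler form $\om_0$ on $Y$. Theorem \ref{thm:green} applies uniformly to the forms $\om'=\om_\ep+t\om_0$ with $0<t\leq\ep$. Let $G_t$ be the solution of mean zero of $\Delta_{\om'}G_t=\chi-\bar\chi_t$, where $\bar\chi_t$ is the $\om'$-average of $\chi$. Then $|G_t|\leq C$, and integration by parts gives
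$$\int_Y|\ddb G_t|^2_{\om'}\,\om'^{[N]}=\int_Y(\Delta_{\om'}G_t)^2\,\om'^{[N]}\leq C\ep^m .$$

Let $t\to0$ with $\ep$ fixed. A subsequence of $G_t$ converges in $C^\infty_{loc}(Y^\circ)$ to a function $G$ with $|G|\leq C$. We have $|\ddb G|_\ep\geq c\,\ep^{-1}|\Delta_\cV G|$, so Fatou's lemma gives
$$\|\Delta_\cV G\|_{L^2(\mu)}\leq C\ep .$$
Integrating by parts with $G_t$ and passing to the limit, we find
$$\int_Y\varphi\chi\,\om_\ep^{[N]}=\int_YG\,(\Omega_\ep+\xi_\ep)=\ep^{m-1}\int_{Y^\circ}w\,\Delta_\cV G\,\mu+O(\ep^m)=O(\ep^m).$$
The second equality integrates by parts on the smooth fibres. The proposition follows by duality.
\end{proof}

\section{Convergence in the stable case}\label{sec:stable}

\subsection{Higher order estimates}
We prove the following with multiplicities, since it is used again in Section \ref{sec:poly}.

\begin{proposition}\label{prop:smooth}
Over a small ball $U$, let $E=\bigoplus V_a\otimes\C^{r_a}$, and let $\kappa$ be the metric given by the $\kappa_a$ and the standard inner products. Let $h_j=\kappa f_j$ solve $i\Lambda_{\ep_j}F_{h_j}=\lambda_{\ep_j}$, where $\ep_j\to0$. Suppose that $\log\tr f_j$ and $\log\tr f_j^{-1}$ are bounded in $L^1(X_U)$. Then a subsequence of $h_j$ converges in $C^\infty_{loc}(X_U)$ to a metric $\bigoplus\kappa_a\otimes\pi^*g_a$ that satisfies \eqref{eq:limit}.
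\end{proposition}

\begin{proof}
By \eqref{eq:contraction}, $i\Lambda_\ep F_\kappa-\lambda_\ep$ is smooth up to $\ep=0$. So \eqref{eq:trace} and Lemma \ref{lem:mean} give $C^{-1}\leq f_j\leq C$ on compact subsets. Let $\cK=\bigoplus\End(\C^{r_a})$, viewed as a space of parallel endomorphisms of $(E,\kappa)$.

\emph{Step 1: reduction to small oscillation.}
By \eqref{eq:trace}, $\Delta_{\ep_j}\tr f_j\geq c|\nabla f_j|^2_{\ep_j}-C$. Test this against cut-off functions from the base. It follows that $f_j$ is bounded in $W^{1,2}_{loc}$ and that its vertical derivative tends to zero in $L^2_{loc}$. So a subsequence converges in $L^2_{loc}$ to a map $f_\infty:U\to\cK$, and $\Delta_B\tr f_\infty\geq c|df_\infty|^2-C$.

Since $\tr f_\infty$ is locally bounded, Green's formula shows that at every $b$
$$\liminf_{t\to0}t^{2-2n}\int_{B(b,t)}|df_\infty|^2=0 .$$
By the Poincar\'e inequality, on suitable arbitrarily small balls about $b$, the map $f_\infty$ is as close as we like in mean square to its average $f_*\in\cK$. The function $\tr(f_*^{-1}f_j)+\tr(f_j^{-1}f_*)-2r$ is comparable to $|f_j-f_*|^2$. Its Laplacian is at least $-C$, because $\kappa f_*$ is isomorphic to $\kappa$. By Lemma \ref{lem:mean}, it is uniformly small over the half ball for large $j$.

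Replacing $\kappa$ by $\kappa f_*$, it therefore suffices to bound all derivatives of $u=f_j-\Id$ when $|u|\leq\eta$. Here $\eta$ is a small constant at our disposal.

\emph{Step 2: the form of the equation.}
Identify $X_U$ with $U\times F$, preserving the fibre volume forms. Identify each hermitian bundle $V_a$ with a pullback from $F$. Let $D$ denote coordinate derivatives on $U$, and let $\nabla_F$ be the covariant derivative of one fixed fibre. The $L^2(F)$ projection $\Pi$ onto $\cK$ does not depend on $b$. Put
$$\rho=\sqrt\ep,\qquad u_0=\Pi u,\qquad u_1=u-u_0,\qquad Z=(Du,\ \rho^{-1}u_1,\ \rho^{-1}\nabla_Fu_1).$$
The Hermite--Einstein equation is
\begin{equation}\label{eq:HE}
i\Lambda_\ep\bar\partial\partial f-i\Lambda_\ep(\bar\partial f\wedge f^{-1}\partial f)=f(\lambda_\ep-i\Lambda_\ep F_\kappa).
\end{equation}
The fibrewise operator $\cL_b=i\Lambda_\cV\bar\partial\partial$ is elliptic, self-adjoint and non-negative, with kernel $\cK$. By \eqref{eq:contraction}, we can write \eqref{eq:HE} as
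\begin{equation}\label{eq:split}
\Delta_Bu_0=\Pi\Psi,\qquad\Delta_Bu_1-\rho^{-2}\cL_bu_1=(1-\Pi)\Psi .
\end{equation}
Here $\Psi$ is the sum of a term of degree zero, a term linear in $(Z,\nabla_FZ,\rho^2DZ)$, and a term quadratic in $Z$. All coefficients are smooth functions of $(x,\rho,u)$.

We write $v=O^*(a)$ if $|(\rho D)^k\nabla_F^lv|\leq C_{k,l}\,a$ for all $k,l$. These derivatives are adapted to the metrics $\ep^{-1}\om_\ep$, for which $(X_U,E,\kappa)$ has uniformly bounded geometry. In bounded geometry, an Hermite--Einstein metric that is uniformly equivalent to the background metric satisfies interior estimates of all orders; see \cite[Proposition 1]{BS} or \cite[Appendix C]{JW}. Thus $u=O^*(1)$.

For any constant $u_*\in\cK$, equation \eqref{eq:HE} multiplied by $\ep$ is then a linear elliptic system for $u-u_*$. Its coefficients are $O^*(1)$ and its right side is $O^*(\rho^2)$. Taking $u_*=0$ and $u_*=u_0(b)$ respectively, we obtain:
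\begin{itemize}
\item[(a)] $\rho|Z|\leq C(\eta+\rho^2)$;
\item[(b)] if $|Z|\leq T$ over $B(b,2\rho)$, with $T\geq1$, then $Z=O^*(T)$ over $B(b,\rho)$.
\end{itemize}
We also use the following linear estimate.
\begin{itemize}
\item[(c)] Let $R\geq4\rho$. Suppose that $\Pi v=0$, $|v|\leq M$ and $\Delta_Bv-\rho^{-2}\cL_bv=O^*(a)$ over $B(b_0,R)$. Then $v=O^*(\rho^2a+Me^{-cR/\rho})$ over $B(b_0,\rho)$.
\end{itemize}
Indeed, by the spectral gap, $e(b)=\|v(b)\|^2_{L^2(F)}$ satisfies $\Delta_Be\geq c\rho^{-2}e-C\rho^2a^2$. The maximum principle gives $e\leq C\rho^4a^2+CM^2\exp(-cR/\rho)$ on $B(b_0,R/2)$. Interior estimates for $\ep^{-1}\om_\ep$ then give (c).

\emph{Step 3: $Z$ is locally bounded.}
Let $U'$ be a ball of radius at most one, relatively compact in the region where $|u|\leq\eta$. Let $K$ be the maximum of $\dist(b,\partial U')|Z|$ on $X_{U'}$. Suppose that it is attained at a point over $b_0$, where $|Z|=T$, and suppose that $K\geq16$. Put $R=K/(4T)$. By (a) we have $R\geq K\rho/4$, once $\eta$ and $\rho$ are small.

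Over $B(b_0,2R)$ we have $|Z|\leq2T$. So (b) gives $\Psi=O^*(T^2)$ over $B(b_0,R)$. By (c),
$$u_1=O^*(\rho^2T^2+\rho Te^{-cK})$$
near $b_0$. Next apply the gradient estimate for the first equation of \eqref{eq:split} on the ball of radius $\sqrt\eta/T$. It gives $|Du_0(b_0)|\leq C\sqrt\eta\,T$. Combining these bounds and using (a) again,
$$T\leq C\big(\sqrt\eta+\rho^2+e^{-cK}\big)T .$$
The constants do not depend on $\eta$ or $U'$. For small $\eta$ and $\rho$, this bounds $K$.

\emph{Step 4: higher derivatives.}
We show by induction on $l$ that $D^kZ=O^*(1)$ on compact subsets for all $k\leq l$. The case $l=0$ is Step 3 together with (b). Assume the claim for $l$, so that $D^k\Psi=O^*(1)$ for $k\leq l$.

First, $D^ku_1=O^*(\rho^2)$ for $k\leq l$. To see this, differentiate the second equation of \eqref{eq:split} $k$ times. The commutator terms are $O^*(1)$ by induction on $k$, so (c) applies. It follows that $D^{l+1}$ of each component of $Z$ other than $Du_0$ is $O^*(1)$.

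Next, $\Pi\Psi$ is bounded in $C^l$, so $u_0$ is bounded in $C^{l+1,1/2}$. Note that $\nabla_FZ$ does not involve $u_0$, and that $D^{l+1}(\rho^2DZ)=(\rho D)^2D^lZ$ is bounded. Hence $\Pi\Psi$ is bounded in $C^{l,1/2}$, and the Schauder estimates bound $D^{l+2}u_0$. Finally, $\rho^2\Delta_BD^{l+2}u_0=O^*(1)$ by the induction hypothesis. Interior estimates at scale $\rho$ give $D^{l+2}u_0=O^*(1)$, which completes the induction.

\emph{Step 5: the limit.}
A subsequence of $f_j$ now converges smoothly, and the limit takes values in $\cK$. By Stokes' theorem on the fibres, $\Pi\Lambda_\cV\bar\partial(f^{-1}\partial f)=0$. Hence $\Pi(i\Lambda_\cV F_{h_j})=\lambda_\cV$, and
$$\Pi(i\Lambda_{\cH,\ep_j}F_{h_j})=\lambda_{\ep_j}-\ep_j^{-1}\lambda_\cV\longrightarrow\lambda_B .$$
For the metric $\bigoplus\kappa_a\otimes\pi^*g_a$, the limit of this identity is \eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}\label{sec:proofstable}
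The set $B^\circ$ is Zariski open, by openness of stability \cite[Section 2.3]{HL}. For a saturated subsheaf $\mathcal F\subset E$ of rank $0<s<r$, expand
\begin{equation}\label{eq:slope}
\Big(\frac{c_1(\mathcal F)}s-\frac{c_1(E)}r\Big)\cdot\om_\ep^{N-1}=\ep^{m-1}\sum_{k=0}^na_k\ep^k .
\end{equation}
Stability on the general fibre and integrality give $a_0\leq-c$. As $E$ embeds in a direct sum of copies of a power of $H$, all the $a_k$ are bounded above independently of $\mathcal F$. So $E$ is stable for small $\ep$, and $h_\ep$ exists.

Put $\varphi_\ep=\log\det(h_0^{-1}h_\ep)$, and normalise $h_\ep$ by $\int\varphi_\ep\,\mu=0$. Proposition \ref{prop:det} with $Y=X$ bounds $\varphi_\ep$ in $L^1(\nu_\ep)$. By Proposition \ref{prop:fibre}, $h_\ep$ is locally uniformly equivalent to $e^{\varphi_\ep/r}h_0$ on $X^\circ$. So Proposition \ref{prop:smooth} applies. Every sequence $\ep_j\to0$ thus has a subsequence along which $h_{\ep_j}$ converges smoothly to a fibrewise Hermite--Einstein metric $h_\infty$.

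It remains to determine the scale of $h_\infty$ on each fibre. With $\theta=\tr iF_{h_0}$ and $\Omega_\ep$ as in \eqref{eq:Omega}, we have
$$\ddb\varphi_\ep\wedge\om_\ep^{[N-1]}=\Omega_\ep .$$
In particular $|\Delta_\ep\varphi_\ep|\leq C/\ep$, so $\ep\varphi_\ep$ is uniformly bounded by Theorem \ref{thm:green}. It also tends to zero in measure. Test the equation against $\pi^*\chi$, for $\chi\in C^\infty(B)$, and divide by $\ep^m$. Put $\psi_\ep=\pi_*(\varphi_\ep\,\om_X^{[m]})$. We obtain
$$\ddb\psi_\ep\wedge\om_B^{[n-1]}\longrightarrow\Theta\wedge\om_B^{[n-1]}-r\lambda_B\,\pi_*\mu$$
as currents on all of $B$, where
$$\Theta=\pi_*\big(\theta\wedge\om_X^{[m]}-r\lambda_\cV\,\om_X^{[m+1]}\big).$$
Hence $\psi_\ep$ converges to the unique distribution $\psi$ of mean zero for which $\Theta-\ddb\psi$ is a harmonic form on $(B,\om_B)$. Therefore
\begin{equation}\label{eq:scale}
\int_{X_b}\log\det(h_0^{-1}h_\infty)\,\om_X^{[m]}=\psi(b),\qquad b\in B^\circ .
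\end{equation}
An Hermite--Einstein metric on the stable bundle $E_b$ is unique up to scale. So $h_\infty$ is independent of the subsequence, and the whole family converges. \qed

\section{The polystable case}\label{sec:poly}

We now prove Theorem \ref{thm:main}. The new difficulty is that the inner products $g_a(x)$ of Proposition \ref{prop:fibre} may degenerate as $j\to\infty$. We absorb this degeneration into a holomorphic change of frame of the $W_a$. The frames come from global sections of $\cA\otimes L^p$. Let $d=\rk\cA$, and give $L$ a metric whose local weights $\phi$ satisfy $\ddb\phi=2\pi\om_B$.

\subsection{Counting sections}

\begin{proposition}\label{prop:count}
After passing to a subsequence, there are an integer $p$ and sections $\sigma_{1,j},\dots,\sigma_{d,j}$ of $\cA\otimes L^p$ such that $|\sigma_{\alpha,j}|_{h_j}\leq C$ on $X$, and such that the discriminants
$$\delta_j=\det\big(\tr\sigma_{\alpha,j}\sigma_{\beta,j}\big)_{\alpha,\beta}\in H^0(B,L^{2pd})$$
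converge to a non-zero section $\delta_\infty$.
\end{proposition}

\begin{proof}
We first record a mean value inequality on $B$. Let $g\geq0$ be bounded, with $ge^{p\phi}$ subharmonic for every local weight $\phi$. Then
\begin{equation}\label{eq:bergman}
g\leq(1+o(1))\,p^n\int_Bg\,\om_B^{[n]},
\end{equation}
where $o(1)\to0$ as $p\to\infty$, uniformly in $g$. Indeed, about any point we can choose normal coordinates and a weight with $\phi=\pi|z|^2+O(|z|^3)$. The value of $ge^{p\phi}$ at the centre is at most $1+O(t^2)$ times its mean over the geodesic sphere of radius $t$. Integrate this against the Gaussian $e^{-\pi pt^2}$ over the ball of radius $p^{-2/5}$, on which $p\phi=\pi pt^2+o(1)$.

The space $H^0(B,\cA\otimes L^p)=H^0(X,\End E\otimes\pi^*L^p)$ has dimension
$$N_p=(1+o(1))\,d\,p^n\Vol(B).$$
Fix $p$ so large that $N_p>(d-1)(1+o(1))p^n\Vol(B)$, with the $o(1)$ of \eqref{eq:bergman}. Choose a basis $\sigma_{1,j},\dots,\sigma_{N_p,j}$ that is orthonormal for $h_j$ and $\nu_{\ep_j}$.

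The bundle $\End E$ has Einstein constant zero, so the contracted curvature of $\End E\otimes\pi^*L^p$ is at most $2\pi np$. By \eqref{eq:bochner}, Theorem \ref{thm:green} and Jensen's inequality,
$$\sup_X|\sigma_{\alpha,j}|\leq C,\qquad\int_X|\nabla\sigma_{\alpha,j}|^2_{\ep_j}\,\nu_{\ep_j}\leq C .$$
Consider the pointwise Gram matrices $G_j=(\langle\sigma_{\alpha,j},\sigma_{\beta,j}\rangle)$. They are bounded in $L^\infty(X)$ and in $W^{1,2}_{loc}(X^\circ)$, and their vertical derivatives tend to zero. So a subsequence converges almost everywhere to the pullback of a bounded semipositive matrix function $G$ on $B$. Its rank is at most $d$. By dominated convergence, its average over $B$ is the identity matrix.

For a constant vector $v$, the function $G_j(v,v)e^{p\phi}$ is the squared norm of a local holomorphic section of $\End E$. It is therefore $\om_{\ep_j}$-subharmonic. Test this against functions $\chi\geq 0$ from the base, using
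$$\ep^{-m}\,\ddb\chi\wedge\om_\ep^{[N-1]}=(\Delta_B\chi)\,\mu+O(\ep).$$
It follows that $G(v,v)e^{p\phi}$ is subharmonic on every chart of $B$, including those that meet $B\setminus B^\circ$. By \eqref{eq:bergman}, the eigenvalues of $G$ are at most $(1+o(1))p^n\Vol(B)$ almost everywhere.

The average of $\tr G$ is $N_p$. By the choice of $p$, the rank of $G$ must equal $d$ on a set of positive measure. After reordering the basis, the leading $d\times d$ minor of $G$ is non-zero on a set of positive measure.

For a metric of the form $\bigoplus\kappa_a\otimes g_a(x)$, the algebra $\cA_b$ is closed under adjoints. So the Gram determinant of $d$ elements of $\cA_b$ equals the absolute value of their discriminant. By Proposition \ref{prop:fibre}, $|\delta_j|$ is then comparable to the leading minor of $G_j$, uniformly on compact subsets of $X^\circ$. The $\delta_j$ are bounded in a finite-dimensional space. Hence a subsequence converges, and its limit is non-zero.
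\end{proof}

\subsection{Frames for the multiplicity spaces}
The $\sigma_{\alpha,j}$ degenerate as a frame along the divisor $\{\delta_\infty=0\}$. We now reduce this set to codimension two.

\begin{proposition}\label{prop:frames}
After passing to a subsequence, there is a closed algebraic subset $S\subset B$ of codimension at least two with the following property. Each point of $B^\circ\setminus S$ lies in a small ball $U$ over which, for all large $j$, the algebra $\cA$ has holomorphic matrix units whose $h_j$-norms are bounded on $X_U$ independently of $j$.
\end{proposition}

\begin{proof}
Define
$$T_j:\cA\to(L^p)^{\oplus d},\qquad T_je=(\tr e\sigma_{\alpha,j})_{\alpha\leq d}.$$
For large $j$ this is injective, since $\delta_j\neq0$ and $\cA$ is torsion-free. The cokernels all have the same Hilbert polynomial. So they subconverge to a point $q_\infty$ of a Quot scheme, which is projective \cite[Section 2.2]{HL}.

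The corresponding subsheaf $\cA_\infty\subset(L^p)^{\oplus d}$ is torsion-free of rank $d$. Let $S$ be the set where it is not locally free. Then $S$ has codimension at least two.

Let $b\in B^\circ\setminus S$. The universal subsheaf is flat over the Quot scheme, hence locally free near $(b,q_\infty)$. A local frame for it gives frames $e_{1,j},\dots,e_{d,j}$ of $\cA$ over a fixed ball about $b$. The matrices $M_j=(T_je_{\beta,j})_\beta$ converge uniformly to a matrix whose determinant is not identically zero.

By Cramer's rule, $|e_{\beta,j}|_{h_j}\leq C/|\delta_j|$. The functions $\log|\delta_j|$ are bounded in $L^1$, because $\delta_\infty\neq0$. Moreover $\log^+|e_{\beta,j}|_{h_j}$ is $\om_{\ep_j}$-subharmonic. So Lemma \ref{lem:mean} gives $|e_{\beta,j}|_{h_j}\leq C$ over a smaller ball.

The discriminants
$$\det(\tr e_{\alpha,j}e_{\beta,j})=(\det M_j)^2/\delta_j$$
are therefore bounded, and they converge to a holomorphic function that is not identically zero. They vanish nowhere, because the fibres of $\cA$ over $B^\circ$ are semisimple. By Hurwitz's theorem their limit vanishes nowhere.

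The structure constants of $\cA$ in the frame $(e_{\beta,j})$ are computed from the traces of double and triple products. They are thus bounded holomorphic functions, and a subsequence converges. By a diagonal argument, one subsequence works for countably many balls covering $B^\circ\setminus S$.

The limit algebra is semisimple at each point $b'$ of such a ball. To see this, write the $e_{\beta,j}$ as matrices in $h_j$-orthonormal bases at a point of $X_{b'}$. They subconverge to a basis of a subalgebra of $\End(\C^r)$ on which the trace form is non-degenerate. Such an algebra has zero radical.

By Section \ref{sec:algebras}, matrix units of the limit algebra at $b'$ extend to matrix units of $\cA$ over a fixed ball about $b'$, for all large $j$. Their coefficients in the frames $(e_{\beta,j})$ are bounded, so their $h_j$-norms are bounded.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
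Let $U$ be a ball as in Proposition \ref{prop:frames}. Line bundles on $U$ are trivial. So the matrix units are the elementary matrices of holomorphic frames of the $W_a$, which depend on $j$. Since these matrices are bounded, the inner products $g_a(x)$ of Proposition \ref{prop:fibre} are uniformly equivalent to multiples of the standard ones in these frames. If all $W_a$ have rank one, this holds for any frames over any small ball, and we take $S=\emptyset$.

Let $\kappa^j$ be the metric on $E$ given by the $\kappa_a$ and these frames, and put $E_a=V_a\otimes\pi^*W_a$. Let $\varphi_{a,j}$ be the logarithm of the ratio of the metrics induced by $h_j$ and $\kappa^j$ on $\det E_a$. Then $h_j$ is uniformly equivalent to
$$\bigoplus_ae^{\varphi_{a,j}/\rk E_a}\,\kappa^j|_{E_a}.$$

By Proposition \ref{prop:det}, $\varphi_{a,j}$ is the sum of a function bounded in $L^1(X_U)$ and a function $\log|t_{a,j}|^2$, where $t_{a,j}$ is holomorphic and nowhere zero on $U$. The second term collects the constant $c_{\ep_j}$ and the determinant of the change of frame. We remove it by multiplying the frame of $W_a$ by a suitable root of $t_{a,j}$. Then $\varphi_{a,j}$ is bounded in $L^1(X_U)$.

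The frames identify $(E,\kappa^j)$ with the fixed hermitian holomorphic bundle of Proposition \ref{prop:smooth}, and the hypotheses of that proposition now hold. So in these identifications a subsequence of $h_j=\kappa f_j$ converges smoothly to a metric as in (ii). The isometries $f_j^{1/2}$ turn the $A_j$ into smoothly convergent $\kappa$-unitary connections.

A diagonal argument gives one subsequence for a countable cover of $B^\circ\setminus S$. The transition maps between the local gauges are unitary and intertwine convergent connections, so they also subconverge smoothly. This gives (i).
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Coprime rank and degree}

\begin{proof}[Proof of Corollary \ref{cor:coprime}]
Suppose that $E$ is not semistable on the general fibre. The relative Harder--Narasimhan filtration \cite[Section 2.3]{HL} then gives a subsheaf with $a_0>0$ in \eqref{eq:slope}. This subsheaf destabilises $E$ for all small $\ep$, a contradiction. So $E_b$ is semistable for general $b$, and hence stable by coprimality. Now apply Theorem \ref{thm:stable}.
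\end{proof}

\subsection{Reduced spectral covers}
Suppose that for general $b$ the bundle $E_b$ is a sum of pairwise non-isomorphic stable bundles of the same slope. This includes the bundles with reduced spectral cover on elliptic and abelian fibrations. In this case the set where curvature can concentrate is determined by $E$ and $\pi$ alone.

\begin{corollary}
Suppose in addition that $E$ has Hermite--Einstein metrics $h_\ep$ for all small $\ep$. Then on each compact subset of $X^\circ$, as $\ep\to0$,
$$|\nabla^lF_{h_\ep}|_{\om_X}\leq C_l\quad\text{for all } l,\qquad|i\Lambda_\cV F_{h_\ep}-\lambda_\cV|\leq C\ep .$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} with $S=\emptyset$, every sequence $\ep_j\to0$ has a subsequence along which the first bounds hold. Hence they hold for the whole family. The last bound then follows from \eqref{eq:contraction}.
\end{proof}

\subsection{Pullback bundles}
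Let $E=\pi^*W$ be polystable for the metrics $\om_{\ep_j}$. We can take $B^\circ$ to be the set of regular values of $\pi$. The decomposition \eqref{eq:decomp} has a single summand, with $V$ trivial and $\tau=0$. By Theorem \ref{thm:main}, the HYM connections subconverge smoothly to the pullback of an HYM connection on $B^\circ\setminus S$. So a subsequential form of the convergence in \cite{ST} holds with singular fibres, and with no hypothesis on the Jordan--H\"older filtration of $W$.

\end{document}
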